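# Haste Without Waste: Polynomially Small Redundancy in Dynamic Fully Indexable Dictionaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *dynamic fully indexable dictionary* (FID) keeps a bit vector $S$ of length $m$, with $n$ ones, under these operations, for $c\in\{0,1\}$:

- $\mathtt{rank}_c(i)$ counts the $c$'s among the first $i$ bits;
- $\mathtt{select}_c(i)$ locates the $i$th $c$;
- $\mathtt{flip}(i)$ complements the $i$th bit.

The optimal time per operation is $\Theta(\log n/\log\log n)$. At that speed, the best known structure uses $n/2^{(\log n)^{1/3-o(1)}}$ bits beyond the minimum $B(n,m)=\lceil\log\binom mn\rceil$ [Kuszmaul, Liang and Zhou, 2026].

We give a randomized word-RAM structure with optimal expected amortized time that occupies
$$B(n,m)+O(n^{1-\varepsilon})$$
bits whenever $2\le m/n\le 2^{(\log m)^{1-\Omega(1)}}$. For $m=n^{1+\Theta(1)}$, where this is impossible, it attains redundancy $n/2^L$ in time $O(\log n/\log\log n+L\log L)$, for every $L\le\varepsilon\log n$. The known lower bound there is $\Omega(\log n/\log\log n+L)$, so the trade-off is determined up to a factor $O(\log\log n)$.

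## 1. Introduction

Rank and select on bit vectors underlie most succinct representations of sets, trees and texts. A FID is judged by its speed and by its *redundancy*, the number of bits it uses beyond $B(n,m)$. Grossi, Orlandi, Raman and Rao [9] called for a study of redundancy as a function of $n$, $m$ and time. They showed that for sparse static vectors it can be polynomially smaller than $m$, where earlier structures saved only polylogarithmic factors. The static trade-off is now largely understood [14, 15, 16, 17, 20]. We study the same function when $S$ may change.

Two lower bounds apply. Some operation takes $\Omega(\log n/\log\log n)$ time, whatever the space [8]. If $m=n^{1+\Theta(1)}$, redundancy $R<n$ also forces expected time $\Omega(\log(n/R))$, even for membership [12].

The upper bounds have remained far from these. In optimal time, Li, Liang, Yu and Zhou [13] obtained redundancy $O(m/2^{\log^{0.199}m})$. Kuszmaul, Liang and Zhou [11] obtained $n/2^{(\log n)^{1/3-o(1)}}$, the first $o(n)$ bound for sparse vectors. Domingues [6, 7] gives worst-case time bounds and covers small sets, with larger redundancy.

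Our main result, Theorem 2, raises the exponent $1/3$ to $1-o(1)$ in every polynomial universe. It gives a polynomial saving over a wide range of densities. The table lists redundancies at time $O(\log n/\log\log n)$.

| | $2\le m/n\le 2^{(\log m)^{1-\Omega(1)}}$ | $m=n^{1+\Theta(1)}$ |
|---|---|---|
| Previous best [11] | $n/2^{(\log n)^{1/3-o(1)}}$ | $n/2^{(\log n)^{1/3-o(1)}}$ |
| This paper | $n^{1-\varepsilon}$ | $n/2^{\Omega(\log n/(\log\log n)^2)}$ |
| Lower bound [12] | | $n/2^{O(\log n/\log\log n)}$ |

At this speed, even the static FIDs of [14, 15] have redundancy $n^{1-o(1)}$. Yu's static structure [20] has a polynomial saving, but supports only rank and does not compress the vector. We do not close the remaining factor $\log\log n$ in the sparse case, and our time bounds are expected, and amortized for updates.

The main obstacle is memory management. A compressed tree consists of many strings whose lengths keep changing, and we can afford neither pointers to them nor gaps between them. Our new tool, Lemma 7, gives every string a fixed address inside memory that belongs to other, rarely read data. The evicted data are then packed without gaps, in units whose sizes grow doubly exponentially.

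We borrow several ideas:

- spillover coding from Pătraşcu [15];
- near-independence of prefix sums, given a short header, from Yu [20];
- adapters from [13] and compressed treaps from [11];
- letting atypical inputs pay for their own pointers from Liang and Zhou [14];
- tolerating a slow part that is seldom visited from Yu [21].

Working inside occupied memory is also in the spirit of [5, 10].

## 2. Spillover Coding Revisited

We work on a RAM with words of $w=\Theta(\log m)$ bits, multiplication and random bits. Space is the length of the memory prefix in use. The operation sequence does not depend on the random bits. Logarithms are binary, $\mathsf h$ is the binary entropy function, and $m$ is large. Throughout, $m^\delta\le n\le m/2$ for a constant $\delta>0$.

**Parameters.** Time is divided into *epochs*. An epoch starts with $n=N$ and ends when $n$ leaves $[0.9N,1.1N]$. Put $\Delta=\lceil\log(m/N)\rceil$; we may assume $\Delta\le w$. Choose powers of two $\beta$ and $q$ such that $F=2^\beta\in(w^{1/8},w^{1/4}]$ and $q\in[w^3,2w^3)$.

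Cut $S$ into *leaves* of $u_0$ positions. Here $u_0$ is a power of two with $\mu=u_0N/m\in[w^C,2w^C)$, for a large constant $C$. In the binary tree over the leaves, a node of height $h$ covers $u_h=2^hu_0$ positions and has *nominal load* $s_h=2^h\mu\le u_h/2$.

Let $b=\lfloor\varepsilon_1\log m\rfloor$. Compression takes place inside subtrees called *blocks*, whose nominal load $s\le2^{b/100}$ is fixed in Section 4.3. We pad $S$ with zeros to a whole number of blocks. All our tables take $2^{O(b)}$ space and construction time, which is at most $\sqrt N$ for small $\varepsilon_1$.

**Spills.** A subtree of height $h$ with a known number $k$ of ones will be stored as $f_h(k)$ bits and a *spill* $\sigma<K_h(k)$, which its parent absorbs. Let $\xi=2^{-b/40}$ and $\alpha_h=(1+\xi)^{2^{h+1}-1}\le2$. Draw $\theta$ uniformly from $\{0,1/q,\dots,1-1/q\}$, and set
$$\Lambda_h(k)=\log\Big(\alpha_h\tbinom{u_h}{k}\Big),\qquad f_h(k)=\lfloor\Lambda_h(k)+\theta\rfloor-b,\qquad K_h(k)=\big\lceil2^{\Lambda_h(k)-f_h(k)}\big\rceil .$$
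Thus $2^{b-1}\le K_h(k)\le2^{b+1}$.

**Wide nodes.** A node is *wide* if its height $h$ is a positive multiple of $\beta$. Its *children* are its $F$ descendants at height $h-\beta$. Write $u',s',\Lambda,f,K$ for the quantities at that height.

A *configuration* consists of counts $k_1,\dots,k_F$ and spills $\sigma_i<K(k_i)$. We require that $k=\sum k_i$ lie in $[s_h/2,3s_h/2]$ and that the *imbalance*
$$\max_i|k_i-k/F|\,/\,(w^2\sqrt{s'})$$
be at most 5. Let $T_j=k_1+\dots+k_j$.

**Lemma 1.** *Given $k$, a configuration can be encoded by a spill below $K_h(k)$ and a string of exactly $f_h(k)-\sum_if(k_i)\in[0,w^5]$ bits. The following take $O(w^2)$ time:*

1. *returning any $\sigma_i$, $T_j$ or $\sum_{i\le j}f(k_i)$;*
2. *returning all the values $f(k_i)\bmod q$, packed in a word;*
3. *changing one $k_i$ by $\pm1$ and replacing $\sigma_i$.*

*Suppose the counts are fixed, with imbalance at most 3, and each $\sigma_i$ is uniform given the random choices of this encoding. Then each operation takes $O(1)$ time except with probability $O(F/q)$, hence $O(1)$ expected time. Operation 3 raises an alarm with probability $O(F/q)$, and between alarms no $k_i$ moves by more than $2q$.*

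*Proof. Colours.* Draw an integer $\rho\in[0,q)$ and write $T+\rho=q\,y(T)+r(T)$ with $0\le r(T)<q$. An alarm is a change in some $y(T_j)$, so both claims about alarms hold.

Put $\nu=q\,y(k)/F$. Let $\lambda$ be a rational, determined by $h$ and $\nu$, within $1/s'$ of $\log((u'-\nu)/\nu)$. Define $\varphi(T)=\lfloor\lambda q\,y(T)\rfloor$ and $\ell=\sqrt{s'}/(w^2q)$.

Put two integers $y$ in the same bin if they agree on $\lfloor qy/\ell\rfloor$ and on $\lfloor\lambda q^2y\rfloor\bmod q^2$. Cut each bin into $O(w)$ groups whose sizes are powers of two. The *colour* of $T$ is the group of $y(T)$ together with $r(T)$. Integers of one colour differ by at most $\ell$ and agree on $\varphi\bmod q$. Their values $\lambda qy$ have fractional parts within $1/q$ of each other.

*Fast configurations.* Let $\hat\sigma_i=\lfloor q\sigma_i/2^b\rfloor$. Call child $i$ *fast* if the following hold as $T$ and $T'$ range over the colours of $T_{i-1}$ and $T_i$:

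- (a) $|T'-T-\nu|\le4w^2\sqrt{s'}$;
- (b) $f(T'-T)-\varphi(T')+\varphi(T)$ is constant;
- (c) $(\hat\sigma_i+1)2^b/q\le K(T'-T)$.

A configuration is fast if all its children are. Its *header* lists the colours and the $\hat\sigma_i$. For fixed $k$ there are $w^{O(F)}=2^{o(w)}$ headers.

The configurations with a given header form a product set. One freely chooses each $T_j$, $0<j<F$, within its colour, and the low $b-\log q$ bits of each $\sigma_i$. These choices are bit fields, and their concatenation is the *index* of the configuration. By (b), the sum $\sum f(k_i)$ is constant on this set.

*Encoding.* Form one class for each header. Put the other configurations into classes by the value of $\sum f(k_i)$, and index each such class lexicographically. The number of completions of a prefix depends only on its length, its two partial sums, and whether all its children are fast. With tables of cumulative counts, encoding or decoding takes $F$ binary searches on $O(F)$-word numbers, hence $O(w^2)$ time.

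Consider a class with $Z$ members, and let $d=f_h(k)-\sum f(k_i)$. Store the low $d$ bits of the index in the string, and give the class $\lceil Z/2^d\rceil$ spill values for the rest. There are at most $2^{b/2}$ classes. By Vandermonde's identity, the number of spill values is at most
$$2^{b/2}+2^{-f_h(k)}\big(\alpha_{h-\beta}(1+2^{1-b})\big)^F\tbinom{u_h}{k}\le K_h(k),$$
because $\alpha_h=\alpha_{h-\beta}^F(1+\xi)^{F-1}$.

We have $d\ge0$ because $\Lambda_h(k)\ge\sum\Lambda(k_i)$. The estimate $\log\binom uk=u\,\mathsf h(k/u)-O(w)$ gives $d=O\big(Fw+\sum(k_i-k/F)^2/s'\big)\le w^5$.

*Time.* A table maps $k$ and the spill to the class. In a fast configuration, operations 1 and 2 need only the header and $O(1)$ fields, since the sums in (b) telescope. An update without an alarm alters only the header and the low bits of $\sigma_i$. A table supplies the new header or reports that the result is not fast. As $d$ changes by $O(w)$, only $O(1)$ words are rewritten.

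It remains to bound the probability that a child is not fast. Condition (a) holds at imbalance 3. On its range, $\Lambda(x+1)-\Lambda(x)=\lambda+O(w^2/\sqrt{s'})$. Since $T'-T$ varies by at most $2\ell$, the quantity $\Lambda(T'-T)-\varphi(T')+\varphi(T)$ varies by $O(1/q)$. So (b) holds unless $\Lambda(k_i)+\theta$ is within $O(1/q)$ of an integer, which has probability $O(1/q)$. Given (b), $K(T'-T)$ varies by a factor $1+O(1/q)$, so (c) fails with probability $O(1/q)$. ∎

To make spills uniform, each node adds a random shift modulo $K_h(k)$ before passing its spill to its parent. We tabulate an independent shift for every pair $(h,k)$.

## 3. Basic Tools and Main Result

Let $\kappa=\log m/\log(m/n)\ge1$, so that $\kappa=\Theta(w/\Delta)$.

**Theorem 2.** *For every $\delta>0$ there is $\varepsilon>0$ with the following property. Let $2\le L\le\varepsilon\log m$, and let $m^\delta\le n\le m/2$ at all times. There is a dynamic FID that always occupies $B(n,m)+O(n/2^L)$ bits, for the current $n$, including tables, random bits and working space. Its answers are always correct. Queries take $O(\log n/\log\log n)$ expected time, and flips take expected amortized time*
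$$O\Big(\frac{\log n}{\log\log n}+\frac{L}{\log 2\kappa}+\frac{L\log L}{\kappa}\Big).$$

The choices $L=\varepsilon\log m$ and $L=\log n/(\log\log n)^2$ give the two entries of the table.

**Corollary 3.** *Time $O(\log n/\log\log n)$ is compatible with redundancy $O(n^{1-\varepsilon})$ if $2\le m/n\le2^{(\log m)^{1-\Omega(1)}}$. It is compatible with redundancy $n/2^{\Omega(\log n/(\log\log n)^2)}$ whenever $2n\le m\le n^{O(1)}$.*

**Standard structures.** We use the following result of Bille et al. [3]. A sequence of $r$ nonnegative word-size integers can be kept in $O(r)$ words, with $O(1+\log_w r)$ time per operation. The operations are prefix sums, searching among prefix sums, adding a number of absolute value $w^{O(1)}$ to an entry, dividing an entry, and merging adjacent entries.

Bookkeeping for which a constant-factor overhead is acceptable goes in one dynamic hash table. Everything else is in *resizable arrays*, implemented in Section 4.4. Strings and arrays change length only at their ends, and new bits are zeros.

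**Stable lists and adapters.** The next rule is the random-permutation algorithm of Berger et al. [2]. Fix independent random orders $<_1,<_2,\dots$ on a ground set. The *stable list* of a subset $X$ has as its $i$th entry the $<_i$-least element not yet listed.

**Lemma 4.** *Adding an element to $X$ changes $O(\log(|X|+2))$ entries of its stable list in expectation.*

*Proof.* At every step the two sets of unlisted elements differ by one element. Entry $i$ changes only if that element is least in the larger set. This has probability $1/(|X|+2-i)$. ∎

An *adapter* identifies $O(1)$ strings, cut into equal units, with the single string that holds their units in stable order. We tabulate its address map and the moves caused by adding or removing a unit. An address is then translated in constant time, and resizing by one unit costs logarithmically many moves in expectation.

**Small sets.** Leaves use a variant of the compressed treap of [11]. We need its loss to be a tiny fraction of a bit.

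**Lemma 5.** *A leaf with a known number $k\le200\mu$ of ones can be represented by an integer below $(1+\xi)\binom{u_0}k$. All FID operations take $(\log w)^{O(1)}$ expected steps, where accessing $O(b)$ consecutive bits of the integer counts as one step.*

*Proof.* Cut the leaf into $P=\min(u_0,2^{\lfloor b/20\rfloor})$ buckets of width $Q=u_0/P$. A bucket with one key stores it in $\log Q$ bits. A bucket with $j\ge2$ keys stores $j$ records of $\log Q+e$ bits each, where $e=O(\log w)$. The records form a balanced search tree with subtree sizes, and the last record fills any gap left by a deletion.

A *filling* specifies the bucket sizes and arbitrary contents for their strings. If $Q=1$ there are $\binom{u_0}k$ fillings. Otherwise, a filling with $k-i$ nonempty buckets has at most $2i$ long records, so the number of fillings is at most
$$Q^k\sum_{i\ge0}\tbinom P{k-i}k^i4^{ei}\le Q^k\tbinom Pk\sum_{i\ge0}(2k^24^e/P)^i\le(1+2^{-b/30})\tbinom{u_0}k .$$

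Order the pairs $(x,i)$ at random, where $x$ is a bucket and $i\le200\mu$. A bucket $x$ with $j$ keys takes the highest priority among $(x,1),\dots,(x,j)$. Arrange the nonempty buckets in a treap. A subtree has a *type* $\tau$: its interval of buckets, the priority of its parent, and its number of keys. Let $M(\tau)$ be the number of fillings of that type. A *rule* of $\tau$ names the root bucket, its size, and the number of keys to its left. There are at most $2^{b/10}$ rules. Each has three parts, the two subtrees and the bucket string, and $M(\tau)=\sum_{\rm rules}M_1M_2M_3$.

Let $W=2^b$. An object with $M$ possibilities gets $l=\max(0,\lfloor\log_WM\rfloor-1)$ symbols of $b$ bits, plus a spill. For a bucket string, the spill is just its remaining bits. Under any rule, $d=l(\tau)-l_1-l_2-l_3\ge0$. Combine the three spills into one number and store its low $d$ symbols as a fourth string. The rest, together with the rule, is the new spill, whose range is
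$$K(\tau)=\sum_{\rm rules}\lceil K_1K_2K_3/W^d\rceil .$$
Rounding loses nothing if $l(\tau)=0$. Otherwise it adds at most $2^{b/10}M(\tau)/W$ to $K(\tau)W^{l(\tau)}$. By induction on $k$,
$$K(\tau)W^{l(\tau)}\le(1+2^{-b/2})^kM(\tau).$$
In particular $K(\tau)\le2W^2$, so only $O(1)$ symbols of the fourth string are significant. Join the four strings by an adapter. The root's spill followed by its string is the required integer.

A query descends the treap, finding each rule by table lookup. Each symbol access passes through one adapter per ancestor. An update rebuilds the subtree of its bucket if that bucket's priority changes, and re-encodes the path above. Comparing with the ordinary treap [19] on the $k$ pairs in use, the height is $O(\log w)$ except with probability $w^{-c}$, for any constant $c$, and the rebuilt subtree has $O(\log w)$ keys in expectation.

On the path, only the key counts of the types change. Adding or removing a key changes $M(\tau)$ by a factor $m^{O(1)}$, so each string changes by $O(1)$ symbols. By Lemma 4, each adapter makes $O(\log w)$ expected moves. ∎

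**Pools.** The last tool uses pointers only where an allocation departs from a regular pattern.

**Lemma 6.** *Equal-size sheets, named by a changing set $X$ of nonnegative integers, can be kept in an array of exactly $|X|$ slots. Lookup takes $O(1)$ expected time, and an insertion or deletion moves $O(1)$ sheets. The number of hash entries is $O(\min_a|X\mathbin\triangle[0,a)|)$.*

*Proof.* A sheet named $x<|X|$ occupies slot $x$. The other sheets fill the vacant slots, with pointers in both directions. A constant number of moves restores this after an update. If $a\le|X|$, the displaced names lie in $X\setminus[0,a)$. Otherwise the equally numerous vacancies lie in $[0,a)\setminus X$. ∎

## 4. Reaching Polynomial Redundancy under Updates

We first reduce the dictionary to a collection of resizable strings. We then show how to store these strings, and finally count the space.

### 4.1 Overview of the dictionary

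**Heavy leaves.** A leaf becomes *heavy* above $128\mu$ ones and becomes *light* again below $64\mu$. The keys of a heavy leaf are moved out of the tree into consecutive *chunks* of $32\mu$ to $200\mu$ keys, each stored by Lemma 5. Partial sums over the chunks' widths, ones and zeros direct each operation to its chunk. Conversions, splits and merges cost $O(\mu)$ ordinary updates and occur once per $\Omega(\mu)$ flips, amortized. From now on the count $k_v$ of a node excludes heavy keys.

**Flags.** A leaf is *flagged* when its count leaves $[0.6\mu,1.4\mu]$, and unflagged when it returns to $[0.7\mu,1.3\mu]$. It stays flagged while heavy or under conversion.

A wide node is flagged when an inspection finds its imbalance above 2, and unflagged when one finds it below 1. A leaf or wide node is *explicit* if its subtree contains a flagged node, and *regular* otherwise. We inspect a regular node at each alarm, an explicit node at every $F$th update through it, and any node about to change status. Counts move by $O(q)$ between inspections. Hence flagged wide nodes have imbalance at least $1/2$, and unflagged ones have imbalance below 3.

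**Strings.** Each node $v$ of a block has a string $X_v$. Let $H(v)$ be the total length of the strings in its subtree.

- A leaf stores the low $\max(\lceil\mu/8\rceil,f_0(k_v))$ bits of the integer of Lemma 5. The rest is its spill. The padding to $\mu/8$ is inactive for regular leaves.
- A regular wide node stores the string of Lemma 1, so $H(v)=f_h(k_v)$.
- All other strings are empty.

An explicit wide node has a record of $O(F)$ words in the hash table. It holds the children's counts and spills, and their values $H\bmod q$ packed in a word. It also holds partial sums of their lengths, their ones (heavy keys included) and their zeros. Above the blocks we place an $F$-ary tree of such records.

A query spends $O(1)$ expected time at each of $O(\log n/\log\log n)$ wide nodes. For select at a regular node, every $T_j$ is within $3Fw^2\sqrt{s'}=o(s')$ of $jk/F$. Interpolation therefore finds the right child to within one, for ones and for zeros.

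**Steps.** A *step* resizes the strings on one root-to-leaf path so that every $H(v)$ changes by $O(\Delta)$. A flip in a light leaf is one step. For regular nodes this follows from the ratio of consecutive binomial coefficients. For any leaf, let $j=\min(k,u_0-k)$ and let $c$ be a small constant. If $j\le c\mu N/m$, then $\log\binom{u_0}k\le\mu/16$ and the padding fixes the length. Otherwise the ratio is $O((m/N)^2)$.

A flag change converts $O(w)$ nodes between regular and explicit. Each is converted while its parent is explicit, with its data held in a record while its string is resized in at most $w^5$ steps. Flag changes at one node are $\Omega(\sqrt\mu)$ updates apart. For large $C$, conversions therefore add $o(1)$ amortized time and steps.

**The length oracle.** Once a path is decoded, Lemma 1 and the records provide two services at each of its binary-tree nodes. They give $H$ for all descendants within $a$ levels, in $O(2^a)$ expected time. In $O(1)$ expected time, they give the packed values $H\bmod q$ of all descendants at any one depth, down to the next height divisible by $\beta$.

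All lengths are independent of the random choices made below.

### 4.2 Merging strings in borrowed memory

Let $c_1$ be the largest power of two not exceeding $\sqrt{\Delta w}$. It divides $q$. Define
$$\chi(t)=t/\log2\kappa+(t\log t)/\kappa .$$

Consider a complete binary tree whose height $t\ge\beta$ is a power of two. Its leaves hold strings of between $w$ and $D$ bits, where $w^5\le D\le2^{O(t)}$. Its internal nodes hold strings of at most $w^5$ bits, empty unless the height is a multiple of $\beta$. Let $H$ denote subtree lengths, and assume a length oracle. We are also given a *host*: an array of $2^{O(t)}D$ bits whose arbitrary contents must be preserved.

**Lemma 7.** *The strings and the host's contents can be kept in the host's memory plus one output string of exactly $H(\mathrm{root})$ bits, so that:*

1. *each string starts at a fixed address in the host's memory;*
2. *a step takes $O(\chi(t))$ expected time, if $z$ consecutive output bits can be accessed in $O(1+z/c_1)$ time;*
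3. *any host bit can be located with $2^{O(t)}$ time and oracle calls.*

*The constants in the exponents of the host size and of item 3 are absolute.*

*Proof. Units.* For $j\ge1$, let $a_j$ be the largest power of two not exceeding $\min\{t,\max\{1,\frac14\log(c_j/\Delta)\}\}$, and put $c_{j+1}=2^{a_j}c_j$. Stop at the first $J$ with $c_J>2^{t+1}D$. Also put $c_0=1$ and $a_0=a_1$.

Then $a_0$ divides $\beta$, and $a_{j+1}\in\{a_j,2a_j\}$. Each value of $a_j$ occurs $O(1)$ times. Hence
$$J=O(\log t),\qquad \sum_jt/a_j=O(t/\log2\kappa).\tag{1}$$

For $j\ge1$, draw an integer $\rho_j\in[0,c_j)$ and define
$$g_j(x)=c_j\max\{0,\lfloor(x-\rho_j)/c_j\rfloor\},\qquad V_0(x)=x,\qquad V_j=g_j\circ V_{j-1}.$$
Each $g_j$ is monotone and superadditive, with $0\le x-g_j(x)<2c_j$ and $\mathbb E[g_j(x+1)-g_j(x)]\le1$. So $V_j$ is superadditive, takes values divisible by $c_j$, and satisfies
$$0\le x-V_j(x)<4c_j,\qquad \mathbb E\,|V_j(x)-V_j(x')|\le|x-x'|.\tag{2}$$
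Moreover $V_J$ vanishes on every length that occurs.

*Frames.* For $0\le j<J$, a *$j$-node* is a node whose height is a positive multiple of $a_j$. Its *band* is the top $a_j$ levels of its subtree. Its *parts* are the strings in its band and the $2^{a_j}$ subtrees just below the band. Their sizes add up to $H(v)$.

In the host, reserve a *frame* for every string and a frame $Y_{j,v}$ for every $j$-node $v$. A prefix of each frame is *borrowed*, and the host bits that belong there are *evicted*. A string occupies the borrowed prefix of its own frame. The frames $Y_{j,v}$ hold bits evicted elsewhere, and thereby evict further bits.

The borrowed prefix of $Y_{j,v}$ consists of a *carry* of length
$$e_j(v)=V_{j+1}(H(v))-\sum_{\text{parts}}V_{j+1}(\text{size})\ \ge0,$$
followed by a *remainder* of length $V_j(H(v))-V_{j+1}(H(v))$. It stores the host bits evicted from three kinds of places:

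- positions $[V_{j+1}(|X|),V_j(|X|))$ of the frame of each string $X$ that lies in the band, or at a leaf just below it;
- the remainder of $Y_{j,z}$, for each $j$-node $z$ just below the band;
- if $j\ge1$, the carry of $Y_{j-1,z}$, for each $(j-1)$-node $z$ in the band.

The first two kinds total $\sum_{\rm parts}(V_j-V_{j+1})(\text{size})$ bits. The third telescopes to $V_j(H(v))-\sum_{\rm parts}V_j(\text{size})$. Together they fill the prefix exactly. By (2), its length is at most $2^{a_j+3}c_{j+1}$, so all frames fit in $2^{O(t)}D$ bits.

The bits evicted from the remainder of $Y_{j,\mathrm{root}}$ go to positions $[V_{j+1}(H(\mathrm{root})),V_j(H(\mathrm{root})))$ of the output. These intervals partition the output. The carries of stage $J-1$ are empty, so every evicted bit now has exactly one place.

Inside $Y_{0,v}$, the intervals are concatenated in a fixed order. For $j\ge1$, they are cut into units of $c_j$ bits, each identified by its home address, and stored as a stable list. There are $O(2^{2a_j})$ units. The set of units depends only on lengths within $2a_j$ levels of $v$, so the list can be computed from scratch in time $O(2^{4a_j})=O(c_j/\Delta)$. This proves items 1 and 3.

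*Cost of a step.* We move exactly those host bits whose place changes. Only frames of nodes on the path are involved.

At stage 0, a frame holds $O(2^{a_0}c_1)=O(w)$ bits. Only two of its intervals change: that of $X_v$ and that of the subtree on the path. For $x\ge c_1$, the value $x-g_1(x)$ depends only on $x\bmod c_1$. A table therefore gives the offsets from the oracle's packed values, and each 0-node costs $O(1)$.

At stage $j\ge1$, the endpoints of the intervals stored in $Y_{j,v}$ are signed sums of terms $V_j(x)$ and $V_{j+1}(x)$. Each term occurs in $O(1)$ endpoints, and only $O(1)$ terms can change. Indeed, the relevant $2a_j$ levels of the path contain $O(1)$ nodes at heights divisible by $a_{j-1}$. Internal strings contribute only when $c_j\le w^5$; then $a_j=O(\beta)$, so these levels of the path contain $O(1)$ of them.

We test these terms in constant time, using tables for $V_j$. By (2), one changes with probability $O(\Delta/c_j)$, and only then do we compute the old and new lists. This costs $O(1)$ in expectation per $j$-node.

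Again by (2), the set of units changes by $O(\Delta/c_j)$ elements in expectation. By Lemma 4, each causes $O(a_j)$ expected moves, at a cost of $O(1+c_j/w)$ per move. Over its $t/a_j$ nodes, the moves of stage $j$ thus cost $O(t\Delta/c_j+t\Delta/w)$. Summing over $j\ge1$ gives $O(t/\sqrt\kappa+tJ/\kappa)$.

Finally, the $j$th output interval has fewer than $2c_{j+1}$ bits. It is rewritten only if $e_j(\mathrm{root})$ or $V_{j+1}(H(\mathrm{root}))$ changes, which has probability $O(\Delta/c_{j+1})$. Otherwise it only grows or shrinks at its end. So the output costs $O(1)$ expected time per stage. Item 2 now follows from (1). ∎

### 4.3 Storing a block

Frames large enough for whole leaves would leave no data to act as a host. We therefore merge only a short tail of each string, and repeat this at rapidly growing scales.

**Levels.** We may assume $L\ge\sqrt w$, since raising $L$ to this value does not affect the time bound. Fix a small absolute constant $\gamma$, before choosing $C$. Put $h_0=0$ and $n_i=s_{h_i}$. Let $t_i$ be the largest power of two not exceeding $\gamma\log n_i$, and put $h_{i+1}=h_i+t_i$. The nodes of height $h_i$ form *level $i$*.

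Blocks are rooted at the first level $i^*$ with $n_{i^*}\ge2^{4L}$. Thus $s=n_{i^*}\le2^{5L}$, which is at most $2^{b/100}$ for small $\varepsilon$. Also $i^*=O(\log L)$ and $\sum_{i<i^*}t_i\le5L$. Let $D_i$ be the largest power of two not exceeding $n_i^{3/4}$, and put $D_{-1}=D_0$.

Each level-$i$ node $z$ has a string $Z_z$. At a leaf, $Z_z=X_z$. At higher levels, $Z_z$ is the output of Lemma 7, applied to the tails of the level-$(i-1)$ descendants of $z$ and the internal strings above them. The block root keeps $Z_z$ in a resizable array.

Every other $Z_z$ is split into a *body* and a *tail* by an adapter. If one of these has length $x$, its first $g_1(x)$ bits are cut into $c_1$-bit units. The string $Z_z$ is the stable list of all the units, followed by the two leftovers. Accessing $r$ consecutive bits costs $O(1+r/c_1)$. Changing the two lengths by $O(\Delta)$ costs $O(1+t_i\Delta/c_1)=O(\chi(t_i))$ in expectation.

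**Choosing the split.** Let $G(z)$ be the total length of the bodies in the subtree of $z$. The tail of $z$ then has $H(z)-G(z)$ bits. We keep $G(z)$ a multiple of $D_i$.

With $p=n/m$, the typical length at level $i$ is $\bar H_i=u_{h_i}\mathsf h(p)$. Each block stores a default $\hat G_i$, a multiple of $D_i$. When its distance from $\bar H_i-8D_i$ exceeds $D_i$, it is reset to the nearest multiple, one block at a time. Writing $x=H(z)-8D_i$, we enforce two rules:

- if $|x-\hat G_i|\le2D_i$, set $G(z)=\hat G_i$;
- otherwise, if $|x-G(z)|>4D_i$, set $G(z)$ to the multiple of $D_i$ nearest to $x$.

Tails therefore have between $3D_i$ and $13D_i$ bits. Above level 0, bodies have nonnegative length, because $2^{t_{i-1}}\cdot3D_{i-1}\ge13D_i$. At level 0, they have at least $\mu/16$ bits.

A change of $G(z)$ is made in $O(D_i/\Delta)$ small increments. Each involves only the adapter of $z$, the merger above it, and the next adapter, whose body absorbs the change. So each costs $O(\chi(t_i))$.

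Across three consecutive changes of $G(z)$, either $H(z)$ moves by $\Omega(D_i)$ or $\hat G_i$ is reset. A flip moves $\bar H_i$ by $O(\Delta u_{h_i}/m)$, and a reset affects $O(m/u_{h_i})$ nodes. Hence each level makes $O(1)$ amortized increments per flip.

Call $z$ *deviant* if $G(z)\ne\hat G_i$. The merger above $z$ needs the lengths $H(v)-\sum_{z\text{ below }v}G(z)$. We hash the nonzero sums of $G(z)-\hat G_i$, using $O(t_i)$ entries per deviant node. Residues modulo $q$ are unaffected by the subtraction. The one node whose $G$ is currently moving is corrected for directly. This supplies the merger's oracle.

**Bodies and the host.** The level-$i$ bodies of a block are cut into sheets of $D_{i-1}$ bits and kept by Lemma 6. If the block has $M_i$ nodes at this level, sheet $j$ of node number $z$ is named $jM_i+z$. When there are no deviant nodes, the names form an initial interval.

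The array of level 0 always has at least $s/16$ bits. Its first $\lfloor s/16\rfloor$ bits serve as the host for all mergers of the block. Their frames are laid out consecutively, starting at a random cyclic offset. The mergers just above level $i$ take a fraction $n_i^{-1/4+O(\gamma)}$ of the host, so all frames fit.

Accessing a host word inside those frames takes $n_i^{O(\gamma)}w^{O(1)}$ time, with absolute constants, by item 3 of Lemma 7. There is no recursion: an evicted bit lies physically in a borrowed prefix or in an array of a higher level. The addresses requested do not depend on the offset. Thus an access to the level-0 array takes expected time
$$O(1)+\sum_in_i^{-1/4+O(\gamma)}w^{O(1)}=O(1),$$
for small $\gamma$ and large $C$.

**Order of a step.** In the old state, we compute the new lengths, buffer the encoder's writes, and read every bit that must move. We then write from the top level downward, always through the new maps above. After the lowest merger we write the internal strings and records. The leaf's adapter and its buffered writes come last. Host bits are therefore located only in consistent states.

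### 4.4 Assembling the pieces

*Proof of Theorem 2.*

**Time.** Internal strings have fixed addresses. A leaf operation makes $(\log w)^{O(1)}$ expected accesses, each of expected cost $O(1+b/c_1)=O(\sqrt w)$. So queries take $O(\log n/\log\log n)$ expected time. A flip also pays
$$O\Big(\sum_{i<i^*}\chi(t_i)\Big)=O\Big(\frac L{\log2\kappa}+\frac{L\log L}\kappa\Big).$$

**The slack of a block.** Write $u_v$ and $s_v$ for the width and nominal load of $v$. Define
$$I(v)=k_v\log\tfrac1p+(u_v-k_v)\log\tfrac1{1-p},\qquad E(v)=I(v)-u_v\mathsf h(k_v/u_v).$$
The allowance $I$ is additive, and $I(v)\ge s_v$. The excess $E(v)$ equals $u_v\,\mathrm{KL}(k_v/u_v\,\|\,p)$. We use the standard inequality
$$u\,\mathrm{KL}(k/u\,\|\,p')\ge(k-p'u)^2/(2\max\{k,p'u\}).\tag{3}$$

The arrays of a block with root $r$ hold exactly $H(r)$ bits. Let $\Psi=I(r)-H(r)$. We show that $\Psi\ge0$ and that the block's hash entries take $o(\Psi)$ bits.

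Partition the block into *pieces*: the maximal regular subtrees and the flagged leaves. A piece $x$ has $H(x)\le u_x\mathsf h(k_x/u_x)$, unless it is a padded leaf, in which case $H(x)\le I(x)/2$. Either way $I(x)-H(x)\ge E(x)/2$. Put $\eta_x=|k_x-pu_x|/s_x$. Since $k_x=O(s_x)$, inequality (3) gives
$$\Psi\ge\tfrac12\sum_xE(x)=\Omega\Big(\sum_xs_x\eta_x^2\Big).\tag{4}$$

*Explicit nodes.* A flagged leaf has $E=\Omega(\mu)$. For a wide node $v$ with children $c$,
$$\sum_cE(c)-E(v)=\sum_cu_c\,\mathrm{KL}(k_c/u_c\,\|\,k_v/u_v)\ge0 .$$
By (3), this is $\Omega(w^4)$ if $v$ is flagged. Summed over the explicit wide nodes, it telescopes to at most $\sum_xE(x)$. So there are $O(\Psi/w^4)$ flagged nodes and $O(\Psi/w^3)$ explicit ones. Their records take $o(\Psi)$ bits.

*Deviant nodes.* Let $z$ be deviant at level $i$, and put $y_z=|H(z)-\bar H_i|$. The two rules give $y_z\ge D_i/2$ and $|G(z)-\hat G_i|=O(y_z)$. Thus $z$ accounts for $O(y_z/D_{i-1}+t_i)$ hash entries, counting its own pool, the next pool and the oracle. That is $O(w^2y_z/\sqrt{n_i})$ bits.

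Every regular node or leaf $v$ satisfies
$$|H(v)-u_v\mathsf h(p)|=O(w)\,(|k_v-pu_v|+1).$$
Give each leaf the value $\eta$ of its piece, and let $A_z=\mu\sum\eta$, summed over the leaves of $z$. If $z$ is regular, summing the imbalances along the path to the root of its piece gives $|k_z-pu_z|\le A_z+O(w^2\sqrt{n_i})$. Since $y_z\ge D_i/2$, we get $y_z=O(wA_z)$. If $z$ is explicit and contains $P_z$ pieces, then $y_z=O(w(A_z+P_z))$.

The explicit nodes with $P_z>A_z$ contribute $O(wF\cdot\Psi/w^3)$ to $\sum y_z$. For the other deviant nodes, Cauchy–Schwarz gives
$$y_z\le2y_z^2/D_i=O(w^2n_i^{1/4})\;\mu\sum\eta^2 .$$
By (4), $\sum_zy_z=O(w^2n_i^{1/4}\Psi)$. Over all levels, deviant nodes cost $\sum_iO(w^4n_i^{-1/4}\Psi)=o(\Psi)$ bits.

Each block therefore fits in $I(r)$ bits, plus $O(\log L)$ words for its defaults and array lengths.

**Heavy keys.** A chunk of $k\ge32\mu$ keys has
$$\log\tbinom{u_0}k\le k\log\tfrac{1.1e}{32p}\le k\log\tfrac{1-p}p-2k .$$
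Keep the chunks in pages of $\lceil\sqrt\mu\rceil$ bits, in one shared array, located by hashing. Pages and partial sums waste $O(w^2\sqrt\mu)=o(k)$ bits per chunk. So each heavy key costs at most $\log\frac{1-p}p$ bits.

Adding these costs to the allowances of all blocks gives $m\,\mathsf h(p)+O(s)\le B(n,m)+O(s)$.

**Memory.** There are $O(N\log L/2^{4L})$ resizable arrays, of total size $O(N)$ words. Following [4], cut them into pages, here of $2^{2L}$ words. Leave at most two pages of each array unfilled, and replace a freed page by the last page in memory. A separate hash table of $O(N/2^{2L})$ words locates the pages. Access and amortized resizing take constant expected time per word.

This directory, the tables and the working space lie in a reserved area at the start of memory, resized between epochs. Only one block is being reorganized at any time, so temporary costs are $s^{O(1)}$ bits. Together with the tree above the blocks, all these overheads total
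$$O(Nw\log L/2^{2L}+\sqrt N)=O(n/2^L).$$

**New epochs.** Draw new tables and rebuild from left to right. Block widths are powers of two, so the old and new partitions are nested. For each block of the coarser partition, copy out the light keys, free the old blocks, create empty new ones, and insert the keys. Drain heavy leaves chunk by chunk. An empty block holds only padding and is created in $O(s)$ time.

The space bound was proved for each block and chunk separately, with the same $p$. It therefore holds during the rebuild, up to $2^{O(L)}$ temporary words. The rebuild costs $O(N)$ operations and follows at least $N/10$ flips. The initial structure is built in the same way. ∎

## References

1. T. M. Cover and J. A. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.
2. A. Berger, W. Kuszmaul, A. Polak, J. Tidor and N. Wein. Memoryless worker-task assignment with polylogarithmic switching cost. *ICALP*, 2022.
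3. P. Bille, P. H. Cording, I. L. Gørtz, F. R. Skjoldjensen, H. W. Vildhøj and S. Vind. Dynamic relative compression, dynamic partial sums, and substring concatenation. *ISAAC*, 2016. arXiv:1504.07851.
4. A. Brodnik, S. Carlsson, E. D. Demaine, J. I. Munro and R. Sedgewick. Resizable arrays in optimal time and space. *WADS*, 1999.
5. H. Buhrman, R. Cleve, M. Koucký, B. Loff and F. Speelman. Computing with a full memory: catalytic space. *STOC*, 2014.
6. G. M. Domingues. Compressing dynamic fully indexable dictionaries in word-RAM. arXiv:2603.23119, 2026.
7. G. M. Domingues. Achieving optimal redundancy for small dynamic rank/select dictionaries. arXiv:2610.01853, 2026.
8. M. L. Fredman and M. E. Saks. The cell probe complexity of dynamic data structures. *STOC*, 1989.
9. R. Grossi, A. Orlandi, R. Raman and S. S. Rao. More haste, less waste: lowering the redundancy in fully indexable dictionaries. *STACS*, 2009.
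10. Y. Hu, J. Liang, H. Yu, J. Zhang and R. Zhou. Optimal static dictionary with worst-case constant query time. *STOC*, 2025.
11. W. Kuszmaul, J. Liang and R. Zhou. Succinct dynamic rank/select: bypassing the tree-structure bottleneck. *SODA*, 2026. arXiv:2510.19175.
12. T. Li, J. Liang, H. Yu and R. Zhou. Tight cell-probe lower bounds for dynamic succinct dictionaries. *FOCS*, 2023. arXiv:2306.02253.
13. T. Li, J. Liang, H. Yu and R. Zhou. Dynamic "Succincter". *FOCS*, 2023. arXiv:2309.12950.
14. J. Liang and R. Zhou. Optimal static fully indexable dictionaries. *ICALP*, 2025. arXiv:2504.19350.
15. M. Pătraşcu. Succincter. *FOCS*, 2008.
16. M. Pătraşcu and M. Thorup. Time-space trade-offs for predecessor search. *STOC*, 2006.
17. M. Pătraşcu and E. Viola. Cell-probe lower bounds for succinct partial sums. *SODA*, 2010.
18. R. Raman, V. Raman and S. S. Rao. Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. *ACM Transactions on Algorithms* 3(4), 2007.
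19. R. Seidel and C. R. Aragon. Randomized search trees. *Algorithmica* 16, 1996.
20. H. Yu. Optimal succinct rank data structure via approximate nonnegative tensor decomposition. *STOC*, 2019.
21. H. Yu. Nearly optimal static Las Vegas succinct dictionary. *STOC*, 2020.
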